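\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ol}{\overline}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
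\newcommand{\fU}{\mathfrak{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\Log}{\mathcal{L}\mathrm{og}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\plec}{\mathrm{plec}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The polylogarithm for CM abelian varieties]{On the $p$-adic realization of the polylogarithm for CM abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannai, Kobayashi and Tsuji expressed the specializations of the syntomic polylogarithm of a CM elliptic curve in terms of $p$-adic Eisenstein--Kronecker numbers. We extend their theorem to CM abelian varieties of any dimension $g$, to every prime $p$, and to every torsion point with non-zero reduction. For $g\ge2$ the specialization in ordinary syntomic cohomology vanishes for reasons of degree. We define a plectic refinement of syntomic cohomology, show that the polylogarithm has a unique lift to it, and calculate the specializations of this lift. They give non-critical values of $p$-adic Hecke $L$-functions of number fields containing a CM field, with no hypothesis of ordinarity or on the ramification of $p$.
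\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\setcounter{section}{-1}

\section{Introduction}

\subsection{Introduction}

The elliptic polylogarithm of Beilinson and Levin \cite{BL} specializes at torsion points to non-critical Eisenstein--Kronecker numbers. Bannai, Kobayashi and Tsuji proved a $p$-adic counterpart \cite[Theorem 0.3]{BKT}. They take a CM elliptic curve over an imaginary quadratic field of class number one, an unramified prime $p\ge5$ of good reduction, and a non-zero torsion point of order prime to a fixed $\fp\mid p$. The syntomic polylogarithm at this point is then given by negative moments of distributions which interpolate Eisenstein--Kronecker numbers. We prove such a theorem for CM abelian varieties of arbitrary dimension $g$, for all primes $p$, and for all torsion points with non-zero reduction.

The related results known to us concern elliptic curves. Bannai and Kings \cite{BKi1} and Sprang \cite{Sp1} treated the ordinary locus of the modular curve, and an application to the $p$-adic Beilinson conjecture is given in \cite{BKi2}. The corresponding Coleman functions were studied in \cite{BFK} and \cite{Hi}. The syntomic realization in higher dimension is mentioned as a goal in \cite{Sp2}.

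On the side of $L$-functions, critical Hecke $L$-values were interpolated at ordinary primes by Katz \cite{Ka} for CM fields, and by Kings and Sprang \cite{KS1} for their finite extensions. Kings and Sprang \cite{KS2} have recently treated non-ordinary primes, for infinity types supported on a CM type. Our theorem relates the polylogarithm to values outside the range of interpolation.

There is an obstacle when $g\ge2$. The polylogarithm of an abelian variety \cite{Wi} lies in degree $2g-1$. Even if we work equivariantly for a group of units of rank $g-1$, the syntomic cohomology of a point stops in degree $g$. The literal specialization is therefore zero. Nekov\'a\v{r} and Scholl \cite{NS} proposed that in such situations there is a finer \emph{plectic} cohomology, built from $g$ commuting Hodge structures, which carries a plectic polylogarithm. Following this idea, we define a syntomic complex with $g$ partial Hodge filtrations and with partial Frobenius maps. We prove that the polylogarithm lifts uniquely to it, and we calculate the specializations of the lift. For $g=1$ the calculation recovers the theorem of \cite{BKT}.

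Partial filtrations and Frobenius maps for Hilbert modular varieties were studied in \cite{LZ}. For the tori attached to totally real fields, see \cite{BHYY} for $p$-adic polylogarithms as equivariant coherent classes, and \cite{B+} for the plectic Hodge picture.

We point out two limits of our result. Points which reduce to the identity are not integral points of the punctured abelian variety, and we do not treat them. Also, our plectic cohomology is given by an explicit complex, and for $g\ge2$ we do not compare its value at a point with motivic or Galois cohomology. Our formula for $p$-adic $L$-values thus has the shape predicted by the $p$-adic Beilinson conjecture, but does not prove that conjecture.

\tableofcontents

\subsection{Overview}

We fix $\ol\Q\subset\C$ and an embedding $\ol\Q\hookrightarrow\C_p$. Let $L$ be a number field of degree $2g$, and $A$ an abelian variety of dimension $g$ over $\ol\Q$ with an action of $\cO_L$. Such an $A$ exists whenever $L$ contains a CM field. The characters of $L$ on the invariant differentials form a CM type $\Sigma$, so that $\Hom(L,\ol\Q)=\Sigma\sqcup\ol\Sigma$. We order $\Sigma$. For $a\in\Z^\Sigma$ and $\alpha\in L^\times$ we write
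$$
\alpha^a=\prod_{\sigma}\sigma(\alpha)^{a_\sigma},\qquad
\ol\alpha^{\,a}=\prod_\sigma\ol\sigma(\alpha)^{a_\sigma},\qquad
|a|=\sum_\sigma a_\sigma,\qquad \one=(1,\dots,1),
$$
and we use the usual multi-index notation otherwise.

For $\sigma\in\Sigma$, choose a non-zero invariant differential $\omega_\sigma$ of character $\sigma$, with class $\uo_\sigma\in H^1_\dR(A)$, and a non-zero class $\uo^*_\sigma$ of character $\ol\sigma$. Let $X_\sigma,Y_\sigma$ be the dual basis of $H=H^1_\dR(A)^\vee$. We denote by $R$ the ring of power series in the $X_\sigma,Y_\sigma$, and put
$$
\id=\sum_\sigma(\uo_\sigma\otimes X_\sigma+\uo_\sigma^*\otimes Y_\sigma)\in H^\vee\otimes R .
$$
Each $\sigma\in\Sigma$ determines a prime $\fp_\sigma\mid p$ of $L$. Let $W$ be the set of these primes and $\fP=\prod_{\fp\in W}\fp$. On functions of a torsion point we define
$$
(\mathrm{av}_\fp F)(z)=\frac1{N\fp}\sum_{t\in A[\fp]}F(z+t),
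\qquad \Delta_p=\prod_{\fp\in W}(1-\mathrm{av}_\fp).
$$
Throughout, $\Gamma\cong\Z^{g-1}$ is a torsion-free subgroup of finite index in $\cO_L^\times$. It is chosen to fix the points of $A[\fP]$ and the finitely many torsion points at which we evaluate.

In \S1 we describe the de Rham polylogarithm by its principal part. In \S2 we recall the Eisenstein--Kronecker numbers $e_{a,b}(z)$ of $A$, which are partial Hecke $L$-values. We then define $p$-adic numbers $e^{(p)}_{a,b}(z)$ as moments of distributions. They equal $\Delta_pe_{a,b}(z)$ for large $a$, and they make sense for negative $a$. Restoring the Euler factors gives numbers $e^\reg_{a,b}(z)$ with $\Delta_pe^\reg_{a,b}=e^{(p)}_{a,b}$.

In \S3 we solve the differential equation of the polylogarithm. The point is that an overconvergent class is determined by its principal part, and that the $p$-adic Fourier transform turns principal parts into locally analytic functions of variables $x_\sigma$. The connection becomes multiplication by the elements $x_\sigma+X_\sigma$. We can divide by these once the partial Frobenius maps have been used to remove the zeros of the $x_\sigma$. This replaces the inductive construction of \cite[\S3]{BKT}.

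In \S4 we define plectic syntomic cohomology and prove that it contains a unique class $\pol$ with residue $\id$. An analogue of the Bloch--Kato logarithm sends its specialization at a torsion point to a quotient of $H^\vee\otimes R$. Our main result is as follows.

\begin{theorem}[=Theorem \ref{thm:main}]
Let $p$ be any prime, and $z_0$ any torsion point of $A$ with non-zero reduction. Then
\begin{align*}
\log(i_{z_0}^*\pol)&=\id\cdot\sum_{m,k}(-1)^{|m|}e^\reg_{-m-\one,k+\one}(z_0)X^mY^k,\\
\Delta_p\log(i_{z_0}^*\pol)&=\id\cdot\sum_{m,k}(-1)^{|m|}e^{(p)}_{-m-\one,k+\one}(z_0)X^mY^k .
\end{align*}
The sums run over the $m,k\in\Z_{\ge0}^\Sigma$ with $\gamma^m\ol\gamma^{\,k}=1$ for all $\gamma\in\Gamma$.
\end{theorem}

Let $\chi$ be a Hecke character of $L$ of infinity type $\alpha^m\ol\alpha^{\,k}$ with $m,k\ge0$. Summing the coefficient of $X^mY^k$ over ray classes gives a regulator $R_p(\chi)$. We deduce in Corollary \ref{cor:L} that the $p$-adic $L$-value of $\chi$ is $R_p(\chi)$ times an explicit non-zero Euler factor. We also show that $R_p(\chi)\neq0$ for all but finitely many $\chi$ in each of a natural set of one-parameter families. In particular the plectic specializations are not all zero, in any dimension.

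\section{de Rham realization of the polylogarithm}

This section recalls the construction of Kings and Sprang \cite[\S2]{KS1} in the form that we need. Everything is defined over $\ol\Q$, and we later extend scalars to $\C$ or $\C_p$ without changing the notation.

\subsection{The logarithm sheaf}

Line bundles with integrable connection on $A$, rigidified at $0$, are classified by a commutative algebraic group with Lie algebra $H^1_\dR(A)$ \cite{MM}. Its formal completion at the origin is therefore $\operatorname{Spf}R$. The universal object over this completion is the logarithm sheaf $\Log$; this description is due to Scheider \cite{Sc}.

Let $\cP=\Log/(X)$ and $\cP_n=\cP/(Y)^{n+1}$. Then $\cP$ is the Poincar\'e bundle, completed along $A\times\{0\}$. Its connection has the form $\sum\omega_\sigma\partial_\sigma$ with commuting operators $\partial_\sigma$. The point $\sum X_\sigma\uo_\sigma$ classifies $(\cO_A,d+\sum X_\sigma\omega_\sigma)$, and the group law is the tensor product. Hence
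\begin{equation}\label{eq:log}
\Log=\cP[[X]],\qquad \nabla=\sum_\sigma\omega_\sigma(\partial_\sigma+X_\sigma).
\end{equation}

Write $A(\C)=\C^\Sigma/\Lambda$ with $\omega_\sigma=dz_\sigma$, and define $v_\sigma\in\C^\times$ by $\uo_\sigma^*=[d\ol z_\sigma]/v_\sigma$. Over $\C$, the sheaf $\Log$ is the trivial smooth bundle with the connection
\begin{equation}\label{eq:smooth}
d+\sum_\sigma\bigl(X_\sigma dz_\sigma+Y_\sigma d\ol z_\sigma/v_\sigma\bigr).
\end{equation}

All isogenies will be $\cO_L$-linear. Suppose that $\psi\colon A\to A'$ pulls back the chosen basis of $H^1_\dR(A')$ to $c_\sigma\uo_\sigma$, $c'_\sigma\uo_\sigma^*$. The universal property gives a horizontal pull-back $\psi^*$ on sections of $\Log$. In the trivialization \eqref{eq:smooth} it is
$$
s(z,X,Y)\longmapsto s(\psi z,X/c,Y/c').
$$
We put $\Phi_\psi=(\deg\psi)^{-1}\psi^*$, and write $\Phi_\alpha$ if $\psi$ is multiplication by $\alpha\in\cO_L$. The Tate twist $\Log(g)$ is the sheaf $\Log$ with isogenies acting through $\Phi_\psi$.

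If $nt=0$, then the translation $\tau_t$ satisfies $[n]\circ\tau_t=[n]$. It therefore acts on $[n]^*\Log\cong\Log$, by $s(z)\mapsto s(z+t)$ in \eqref{eq:smooth}. This gives the \emph{splitting principle} $i_t^*\Log=R$, compatibly with isogenies.

\subsection{Cohomology}

Let $Z$ be a Zariski open subset of $A$, or a subset of the Berkovich space of $A_{\C_p}$. We denote by $\RG(Z,\cP)$ the inverse limit over $n$ of the sections of the Godement resolution of $\cP_n|_Z$. The transition maps are surjective, so this is also the derived limit. Our other sheaves are products of copies of $\cP$ indexed by monomials, and for them we take the corresponding products. The operators introduced above act on these complexes whenever they preserve $Z$.

If $Z$ is stable under $\Gamma$, the equivariant complex $\RG(Z,\Gamma;-)$ is the Koszul complex of the operators $\Phi_\gamma-1$, where $\gamma$ runs over a basis of $\Gamma$. The identification $H^{g-1}(\Gamma,V)=V_\Gamma$ depends only on the orientation of the basis. If $V$ is a product of one-dimensional representations, then $V_\Gamma=V^\Gamma$.

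\begin{lemma}\label{lem:mumford}
For $i<g$, the inverse system $H^i(A,\cP_n)$ is essentially zero. The map $\varprojlim H^g(A,\cP_n\otimes\Omega^g)\to H^g(A,\Omega^g)$ is an isomorphism.
\end{lemma}

\begin{proof}
By \cite[\S13]{Mu}, the direct images of the Poincar\'e bundle on the dual abelian variety vanish except in degree $g$, where we obtain a sheaf of length one at the origin. Now apply the theorem on formal functions. An inverse system of finite-dimensional spaces with limit zero is essentially zero.
\end{proof}

\subsection{The polylogarithm class}

We identify $\cP$ with $\cP\otimes\Omega^g$ by means of $\omega_\Sigma=\bigwedge\omega_\sigma$. Let $U=A\setminus\{0\}$. Let $\delta\in H^g_{\{0\}}(A,\cP\otimes\Omega^g)$ be the class of $\omega_\Sigma/\prod z_\sigma$, multiplied by the formal horizontal section of $\cP$ with value $1$ at the origin. We write $x^a$ for $\partial^a\delta$.

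\begin{lemma}\label{lem:alg}
We have $H^i(U,\cP\otimes\Omega^g)=0$ for $i\ne g-1$. Taking the principal part identifies $H^{g-1}(U,\cP\otimes\Omega^g)$ with
$$
\cA_0=\{f\in\ol\Q[x][[Y]] : f(0,0)=0\}.
$$
\end{lemma}

\begin{proof}
The local cohomology at $0$ is concentrated in degree $g$, where it is $\ol\Q[x][[Y]]$. Its map to $H^g(A,\Omega^g)$ is the residue $f\mapsto f(0,0)$. The assertion follows from the localization sequence and Lemma \ref{lem:mumford}.
\end{proof}

By \eqref{eq:log}, the top local de Rham cohomology of $\Log$ at $0$ is the quotient of $\ol\Q[x][[X,Y]]$ by the elements $x_\sigma+X_\sigma$, which is $R$. So the de Rham class defined by $f\in\cA_0$ has residue $f(-X,Y)$. Put
$$
M=H^\vee\otimes\Log(g).
$$
The de Rham polylogarithm, which is the class in $H^{2g-1}_\dR(U,M)$ with residue $\id$, is thus represented by
\begin{equation}\label{eq:p}
\bp=\sum_\sigma\bigl(-\uo_\sigma\otimes x_\sigma+\uo_\sigma^*\otimes Y_\sigma\bigr)\in H^\vee\otimes\cA_0 .
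\end{equation}

\begin{definition}\label{def:value}
Let $\eta\in H^{g-1}(U,\cP\otimes\Omega^g)$ be an eigenvector for $\Gamma$. There is no cohomology in lower degree, so $\eta$ lifts uniquely to an equivariant class once the coefficients are twisted by the inverse character. The restriction of this class to a torsion point $z\ne0$ lies in the twisted coinvariants of $\ol\Q[[Y]]\omega_\Sigma$. We call it the \emph{value} $\eta(z)$. It is a series in those $Y^k$ for which $Y^k\omega_\Sigma$ has the same character as $\eta$.
\end{definition}

\section{Classical and $p$-adic Eisenstein--Kronecker numbers}

\subsection{Eisenstein--Kronecker numbers}

We call $(a,b)\in\Z^\Sigma\times\Z^\Sigma$ \emph{admissible} if $\gamma^a=\ol\gamma^{\,b}$ for all $\gamma\in\Gamma$. By Dirichlet's unit theorem, $d=a_\sigma-b_\sigma$ is then independent of $\sigma$. Hence the complex absolute value satisfies
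\begin{equation}\label{eq:weight}
|\alpha^a\ol\alpha^{\,-b}|=N(\alpha)^{d/2}\qquad(\alpha\in L^\times).
\end{equation}
The Galois conjugates of $\Sigma$ are the CM types of the conjugates of $A$. So for a unit $u$, all conjugates of $u^\one$ have absolute value one, and $u^\one$ is a root of unity. Consequently $(a+n\one,b)$ is again admissible when $n$ is sufficiently divisible.

\begin{definition}
Let $z$ be a non-zero torsion point. For an admissible pair with $b\ge\one$ and $d>0$, we define the absolutely convergent sum
$$
e_{a,b}(z)=\frac{(-1)^{|a|+|b|-g}\,a!}{(b-\one)!\,v^{b-\one}}
\sum_{\lambda\in(z+\Lambda)/\Gamma}\frac{\ol\lambda^{\,b-\one}}{\lambda^{a+\one}} .
$$
\end{definition}

For an isogeny $\psi$ as in \S1.1, put $c_{a,b}(\psi)=c^{a+\one}(c')^{\one-b}$. It is immediate from the definition that $F=e_{a,b}$ satisfies the \emph{distribution relation}
\begin{equation}\label{eq:dist}
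\sum_{t\in\ker\psi}F(z+t)=c_{a,b}(\psi)\,F(\psi z)\qquad(\psi z\neq0).
\end{equation}

For $a\ge0$, $a\ne0$, let $\Xi_a$ be the class with principal part $x^a$. Its values involve exactly the $Y^{b-\one}$ with $(a,b)$ admissible. The next result is the absolutely convergent case of the calculation in \cite[\S3]{KS1}. We include a short proof in order to fix the normalization.

\begin{proposition}\label{prop:complex}
For a suitable orientation of $\Gamma$, which we fix from now on, the following holds. Let $(a,b)$ be admissible, with $a\ge0$, $b\geq\one$ and $|a|$ large in terms of $b$. Then the coefficient of $Y^{b-\one}$ in $\Xi_a(z)$ is $e_{a,b}(z)$. In particular, this number is algebraic.
\end{proposition}

\begin{proof}
Number $\Sigma$ by $1,\dots,g$. The group $\Gamma$ acts freely and cocompactly on $\E=\R_{>0}^\Sigma/\R_{>0}$ by $r_\sigma\mapsto|\sigma(\gamma)|^{-2}r_\sigma$. Equivariant coherent cohomology of $U(\C)$ is computed by invariant smooth forms on $U(\C)\times\E$, with the differential $d''=\ol\partial+d_r$. Put $s_j=r_j\ol z_j/\sum_ir_i|z_i|^2$ and $y_j=z_js_j$, so that $\sum y_j=1$. The form
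$$
\beta=(g-1)!\sum_{j}(-1)^{j-1}s_j\bigwedge_{i\ne j}d''s_i
=(g-1)!\,\frac{d''y_2\wedge\dots\wedge d''y_g}{z_1\cdots z_g}
$$
is smooth and closed on $(\C^\Sigma\setminus\{0\})\times\E$, and $\beta\omega_\Sigma$ is $\Gamma$-invariant. For fixed $r$ it is the Bochner--Martinelli form, which represents the \v Cech class $\pm1/(z_1\cdots z_g)$ \cite[Chapter 5, \S1]{GH}.

For fixed $z$ with all $z_j\ne0$, the map $r\mapsto y$ is a diffeomorphism from $\E$ onto the open simplex. Thus $\int_\E\beta=\pm1/(z_1\cdots z_g)$. We orient $\E$, and hence $\Gamma$, so that the two signs agree, and we absorb this sign into $\beta$. For $g=1$ both signs are $+$. In the coordinates $\log r_j$, the integrand and its $z$-derivatives decay exponentially. Hence
\begin{equation}\label{eq:beta}
\int_\E\partial^a\beta=(-1)^{|a|}a!\,z^{-a-\one}.
\end{equation}

By \eqref{eq:smooth}, $h(z)=\exp(-\sum Y_\sigma\ol z_\sigma/v_\sigma)$ is a horizontal section of $\cP$ on $\C^\Sigma$. The coefficients of $\partial^a\beta$ are $O(|z|^{-g-|a|})$ at infinity. So for $|a|>n+g$, the series
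$$
\sum_{\lambda\in z+\Lambda}h(\lambda)\,(\partial^a\beta)(\lambda)\,\omega_\Sigma \pmod{(Y)^{n+1}}
$$
converges with all its derivatives. It defines a twisted equivariant class with values in $\cP_n\otimes\Omega^g$, with the same principal part as $\Xi_a$. The difference of the two classes comes from the equivariant $H^{g-1}$ of $A(\C)$. By Lemma \ref{lem:mumford} and the spectral sequence for $\Gamma$, this group maps to zero at level $|b|-g$ if $n$ is large. The bound on $n$ does not depend on the twist, and so does not depend on $a$.

We may therefore calculate the coefficient of $Y^{b-\one}$ by integrating the series over $\E/\Gamma$. Unfolding the integral and applying \eqref{eq:beta} gives $e_{a,b}(z)$.
\end{proof}

\subsection{Overconvergent principal parts}

We now work over $\C_p$, where $A$ has good reduction. Let $\widehat A$ be its formal group, and $B\subset A^{\mathrm{an}}$ the residue disc of $0$ in the Berkovich space. It is an open unit polydisc. Put $\fU=A^{\mathrm{an}}\setminus B$. This set is compact, and cohomology on $\fU$ is the direct limit of cohomology on its neighborhoods. In other words, it is overconvergent cohomology.

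The Tate module of $A$ is free of rank one over $\cO_L\otimes\Z_p$, and that of $\widehat A$ is a saturated submodule. The $\fp$-part of $\widehat A$ has dimension $\#\{\sigma:\fp_\sigma=\fp\}$. It follows that the torsion subgroup of $B$ is $A[\fP^\infty]$, and that
$$
T=\Hom(\widehat A,\widehat{\mathbb G}_m)=\bigoplus_{\fp\in W}T_\fp,
$$
where $T_\fp$ is free of rank one over $\cO_{L,\fp}$. Let $T^\times$ be the set of generators of $T$.

Write $\kappa(x,\cdot)$ for the character of $B$ given by $x\in T$, and define $x_\sigma\in\C_p$ by $d\log\kappa(x,\cdot)=\sum x_\sigma\omega_\sigma$. The map $x\mapsto x_\sigma$ is $\sigma$-linear, and it is non-zero by the Hodge--Tate decomposition \cite{Ta}. Thus $x_\sigma=0$ if and only if the component of $x$ in $T_{\fp_\sigma}$ is zero. The functions $\kappa_t=\kappa(\cdot,t)$ with $t\in A[\fP^\infty]$ are the finite order characters of $T$.

Let $\cC$ be the space of functions $T\to\C_p$ which are locally given by convergent power series in the $x_\sigma$. We use the following form of $p$-adic Fourier theory. For $g=1$ it is due to Amice and to Schneider and Teitelbaum \cite{ST}. In general it is \cite[Theorem A]{GHH}; see also \cite[Theorem C]{KS2}. A prime denotes the continuous dual.

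\begin{theorem}\label{thm:fourier}
Pairing with $\kappa$ gives isomorphisms $\cC'\cong\cO(B)$ and $\cO(B)'\cong\cC$.
\end{theorem}

Under the first isomorphism, $\partial_\sigma$ and $\tau_t^*$ correspond to multiplication by $x_\sigma$ and $\kappa_t$. We use the second to describe principal parts, as Colmez \cite{Co} does for the Robba ring. An isogeny $\psi\colon A\to A'$ with kernel in $B$ maps $\fU$ to the corresponding set for $A'$, and it induces an injection $T(A')\to T$.

\begin{proposition}\label{prop:pp}
We have $H^i(\fU,\cP\otimes\Omega^g)=0$ for $i\ne g-1$. There is an isomorphism
$$
H^{g-1}(\fU,\cP\otimes\Omega^g)\cong\cC_0:=\{f\in\cC[[Y]]:f(0,0)=0\}
$$
which extends that of Lemma \ref{lem:alg}. Under it, $\partial_\sigma$ is multiplication by $x_\sigma$, and $\tau_t^*$ is multiplication by $\kappa_t$ for $t\in A[\fP^\infty]$. If $\ker\psi\subset B$, then $\Phi_\psi$ is extension by zero from $T(A')$ to $T$, combined with $Y\mapsto Y/c'$.
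\end{proposition}

\begin{proof}
The connection on $\cP_n$ is unipotent, and the Poincar\'e lemma holds on $B$. So $\cP_n|_B$ is trivialized by the horizontal section with value $1$ at $0$. By uniqueness this section is compatible with isogenies, and therefore with translations by torsion points of $B$.

Let $s_1,\dots,s_g$ be coordinates on $B$, and $B_\rho$ the closed polydisc of radius $\rho<1$. Cover $B\setminus B_\rho$ by the Stein spaces $\{|s_i|>\rho\}$. The \v Cech complex splits according to the signs of the exponents in a Laurent series. This shows that $H^i_{B_\rho}(B,\Omega^g)=0$ for $i\neq g$, and that for $i=g$ we obtain the series $\sum_{n\ge0}a_ns^{-n-\one}ds$ which converge when all $|s_i|>\rho$. Let $\rho$ tend to $1$. Then $H^i_c(B,\Omega^g)$ vanishes for $i\ne g$, and the residue pairing identifies $H^g_c(B,\Omega^g)$ with $\cO(B)'$. By Theorem \ref{thm:fourier}, the map
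$$
\eta\longmapsto\bigl(x\mapsto\Res(\kappa(-x,\cdot)\,\eta)\bigr)
$$
is an isomorphism $H^g_c(B,\cP\otimes\Omega^g)\cong\cC[[Y]]$.

The map $\Res$ equals the composite of $H^g_c(B,\Omega^g)\to H^g(A,\Omega^g)$ with the trace. Indeed, both maps kill exact forms, which are the series without a term $s^{-\one}ds$, and they agree on that term. The first two assertions now follow from the long exact sequence for $B\subset A^{\mathrm{an}}\supset\fU$, GAGA and Lemma \ref{lem:mumford}.

This description also shows that $\Res$ is invariant under translations and compatible with traces of isogenies. Integration by parts gives the formula for $\partial_\sigma$, and translation invariance gives that for $\tau_t^*$. Finally, the trace of $\kappa(x,\cdot)$ under $\psi$ is $(\deg\psi)\kappa(x',\cdot)$ if $x$ is the image of $x'\in T(A')$, and is zero if there is no such $x'$. This gives the formula for $\Phi_\psi$.
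\end{proof}

We identify classes on $\fU$ with their principal parts. Definition \ref{def:value} applies to them at every torsion point outside $B$.

\subsection{$p$-adic Eisenstein--Kronecker numbers}

By a \emph{test function} we mean a locally constant $\Gamma$-invariant function $\varepsilon\colon T\to\C_p$. We call it \emph{regular} if it vanishes wherever $\prod x_\sigma=0$. The characteristic function $1_{T^\times}$ is an example.

Let $z\notin B$ be a torsion point. The disc $z+B\subset\fU$ is Stein. By translation and Theorem \ref{thm:fourier}, the sections of $\cP\otimes\Omega^g$ on it form the space $\cC'[[Y]]$. An eigenclass $\eta\in\cC_0$ therefore restricts to an element $\mu_z(\eta)$ of the twisted coinvariants of $\cC'[[Y]]$. The total mass of $\mu_z(\eta)$ is $\eta(z)$.

The map $\mu_z$ commutes with multiplication by the $x_\sigma$, since these come from the operators $\partial_\sigma$. It also commutes with multiplication by test functions, since these come from $\Gamma$-invariant linear combinations of translations. For regular $\varepsilon$, write
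$$
\mu_z(\varepsilon)=\sum_{b\ge\one}\mu_{z,\varepsilon,b}Y^{b-\one}.
$$
By what we have just said, we may choose representatives $\mu_{z,\varepsilon,b}\in\cC'$ supported on $\supp\varepsilon$. An element $\gamma\in\Gamma$ acts on the $b$-th coefficient by $\ol\gamma^{\,-b}\gamma_*$. So the following numbers are well defined and linear in $\varepsilon$.

\begin{definition}
For admissible $(a,b)$ with $b\ge\one$ and regular $\varepsilon$, we put
$$
I_{a,b}(z,\varepsilon)=\int_{\supp\varepsilon}x^a\,d\mu_{z,\varepsilon,b},
\qquad e^{(p)}_{a,b}(z)=I_{a,b}(z,1_{T^\times}).
$$
We call $e^{(p)}_{a,b}(z)$ the \emph{$p$-adic Eisenstein--Kronecker number}.
\end{definition}

Choose $x_0\in T^\times$ and put $\Omega_p=x_0^\one\in\C_p^\times$.

\begin{proposition}\label{prop:moments}
Let $\varepsilon$ be regular.
\begin{enumerate}
\item For any $a\in\Z^\Sigma$, the class $x^a\varepsilon$ has the value $\sum_bI_{a,b}(z,\varepsilon)Y^{b-\one}$ at $z$.
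\item If $t\in A[\fP^\infty]$ is fixed by $\Gamma$, then $I_{a,b}(z+t,\varepsilon)=I_{a,b}(z,\kappa_t\varepsilon)$. If $\ker\psi\subset B$ and $\varepsilon'$ is a regular test function for $A'$, then
\begin{equation}\label{eq:isog}
I_{a,b}(z,\Phi_\psi\varepsilon')=(\deg\psi)^{-1}c_{a,b}(\psi)\,I_{a,b}(\psi z,\varepsilon').
\end{equation}
For $\psi=[\alpha]$, the factor on the right is $\alpha^a\ol\alpha^{\,-b}$.
\item If $a\ge0$ and $|a|$ is large in terms of $b$, then $e^{(p)}_{a,b}=\Delta_pe_{a,b}$. For every admissible pair with $b\ge\one$,
$$
e^{(p)}_{a,b}(z)=\lim_{j\to\infty}\Omega_p^{-j!}\,\Delta_pe_{a+j!\one,b}(z).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $n\in\Z^\Sigma_{\ge0}$ with $a+n\ge0$. Then $x^n\mu_z(x^a\varepsilon)=x^{a+n}\mu_z(\varepsilon)$. Multiply by the element of $\cC$ which is $x^{-n}$ on $\supp\varepsilon$ and zero elsewhere. This gives $\mu_z(x^a\varepsilon)=x^a\mu_z(\varepsilon)$, and taking the total mass proves (1). Assertion (2) follows from (1) and Proposition \ref{prop:pp}, because values are compatible with pull-back.

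We have $1_{\fp T}=(N\fp)^{-1}\sum_{t\in A[\fp]}\kappa_t$. So the class $x^a1_{T^\times}$ is obtained from $\Xi_a$ by the combination of translations which defines $\Delta_p$. Proposition \ref{prop:complex} gives the first part of (3).

For the second part, put $\nu(x)=x^\one/\Omega_p$. On each coset of $p^2T$ in $T^\times$, the function $\nu$ is an algebraic $p$-adic unit times a polynomial which is congruent to $1$ modulo $p^2$ for the Gauss norm. Hence some power $\nu^{n_0}$ is congruent to $1$ modulo $p^2$ in the Banach algebra of functions analytic on each of these cosets. In particular $\nu^{j!}$ tends to $1$, and the limit formula follows.
\end{proof}

Thus the $p$-adic numbers are determined by the classical ones. We next restore the Euler factors. Let $z\ne0$ have order prime to $\fP$, and let $\varepsilon$ be any test function. We say that a family $(\pi_\fp)_{\fp\in W}$ is \emph{adapted} to $(z,\varepsilon)$ if, for each $\fp$:
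\begin{itemize}
\item $\pi_\fp$ generates a positive power of $\fp$, and $\pi_\fp z=z$;
\item $\varepsilon(\pi_\fp x)=\varepsilon(x)$ whenever the component $x_\fp\in T_\fp$ is zero.
\end{itemize}
Sufficiently divisible powers of generators of principal powers of the $\fp$ have these properties.

Write $\Phi_\fp=\Phi_{\pi_\fp}$, so that $(\Phi_\fp\varepsilon)(x)=1_{\pi_\fp T}(x)\varepsilon(\pi_\fp^{-1}x)$. The function $(1-\Phi_\fp)\varepsilon$ vanishes on $\{x_\fp=0\}$, and all the operators $\Phi_{\fp'}$ preserve this property. Hence $\prod_\fp(1-\Phi_\fp)\varepsilon$ is regular. For $a\ne b$, we may use \eqref{eq:weight} to define
\begin{equation}\label{eq:reg}
I_{a,b}(z,\varepsilon)=\prod_{\fp\in W}\bigl(1-\pi_\fp^a\ol\pi_\fp^{\,-b}\bigr)^{-1}\cdot
I_{a,b}\Bigl(z,\prod_{\fp\in W}(1-\Phi_\fp)\varepsilon\Bigr).
\end{equation}
By \eqref{eq:isog}, this agrees with the previous definition when $\varepsilon$ is regular. Applying the operators of two families to $\varepsilon$ in either order shows that it is independent of the family. It is linear in $\varepsilon$. It still satisfies \eqref{eq:isog}, since $\Phi_\psi$ commutes with the $\Phi_\fp$.

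\begin{definition}
Write a torsion point $z_0\notin B$ as $z+t$, with $z$ of order prime to $\fP$ and $t\in A[\fP^\infty]$. For $a\neq b$ we put $e^\reg_{a,b}(z_0)=I_{a,b}(z,\kappa_t)$.
\end{definition}

\begin{lemma}\label{lem:reg}
We have $\Delta_pe^\reg_{a,b}=e^{(p)}_{a,b}$. The function $e^\reg_{a,b}$ satisfies \eqref{eq:dist} for all isogenies with kernel in $B$.
\end{lemma}

\begin{proof}
By linearity, $\Delta_pe^\reg_{a,b}(z_0)=I_{a,b}(z,\kappa_t1_{T^\times})$. This is $e^{(p)}_{a,b}(z_0)$ by Proposition \ref{prop:moments}(2). For the second assertion, apply \eqref{eq:isog} to the identity $\sum_{t'\in\ker\psi}\kappa_{t+t'}=(\deg\psi)\Phi_\psi\kappa_{\psi t}$.
\end{proof}

\section{Overconvergent polylogarithm classes}

\subsection{Partial Hodge filtrations}

The de Rham complex $M\otimes\Omega^\bullet$ is a product of copies of $\cP$. They are indexed by a basis vector of $H^\vee$, a monomial in the $X_\sigma$, and an exterior monomial in the $\omega_\sigma$. We define the \emph{$\sigma$-degree} of such a factor additively. The class $\uo_\sigma$ and the form $\omega_\sigma$ count $+1$, the variable $X_\sigma$ and the twist $(g)$ count $-1$, and everything else counts $0$. The sum of these $g$ degrees defines the Hodge filtration $F^\bullet$.

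Let $F^0_\sigma$ be the product of the factors of $\sigma$-degree $\ge0$. By \eqref{eq:log} it is a subcomplex, and it is stable under the $\Phi_\alpha$. For $S\subset\Sigma$ we put
$$
F_S=\bigcap_{\sigma\notin S}F^0_\sigma\subset M\otimes\Omega^\bullet .
$$
Let $\cN_S\subset F_S$ be the subcomplex of the factors which, for every $\sigma\notin S$, contain $\omega_\sigma$ and do not contain $X_\sigma$.

\begin{lemma}\label{lem:N}
The inclusion $\cN_S\subset F_S$ induces an isomorphism on cohomology.
\end{lemma}

\begin{proof}
The quotient is a sum over $\sigma\notin S$ of its $\uo_\sigma$-components. Such a component consists of the factors containing neither $\omega_\sigma$ nor $X_\sigma$, and of their products with $\omega_\sigma X_\sigma$. By \eqref{eq:log} it is the cone of an isomorphism, up to a shift.
\end{proof}

The complex $\RG(\fU,\cN_S)$ is built from products of copies of $G=\RG(\fU,\cP)$. By Proposition \ref{prop:pp}, the truncation maps
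\begin{equation}\label{eq:trunc}
G\longleftarrow\tau_{\le g-1}G\longrightarrow\cC_0[1-g]
\end{equation}
are quasi-isomorphisms, and they commute with all our operators. We may therefore replace $G$ by $\cC_0[1-g]$. The connection then becomes $\sum\omega_\sigma u_\sigma$, where
$$
u_\sigma=x_\sigma+X_\sigma .
$$

\begin{proposition}\label{prop:van}
For every $S\subset\Sigma$, we have $H^i(\fU,F_S)=0$ for $i<2g-1$.
\end{proposition}

\begin{proof}
Let $X_S=(X_\sigma)_{\sigma\in S}$. By Lemma \ref{lem:N} and \eqref{eq:trunc}, we must show that the Koszul complex of $(u_\sigma)_{\sigma\in S}$ on $\cC_0[[X_S]]$ is exact except in the top degree. By the exact sequence $0\to\cC_0\to\cC[[Y]]\to\C_p\to0$, it suffices to prove this for $\C_p[[X_S]]$ and for $\cC[[X_S]]$.

On $\C_p[[X_S]]$ we have $u_\sigma=X_\sigma$, and the claim is clear. On $\cC[[X_S]]$, the complete $X_S$-adic filtration reduces it to the same claim for $(x_\sigma)_{\sigma\in S}$ acting on $\cC$. Now $\cC$ is the space of sections of a sheaf on the profinite set $T$, so we may check this on stalks. Distinct embeddings are linearly independent, so the $x_\sigma$ are part of a linear coordinate system on $T\otimes\C_p$. Each stalk is thus a ring of convergent power series in $g$ independent variables. In this ring, either one of the $x_\sigma$ with $\sigma\in S$ is a unit, or these elements are some of the variables. The claim holds in both cases.
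\end{proof}

\subsection{The differential equation}

If $f\in\cC_0[[X]]$ vanishes on a neighborhood of $\{x_\sigma=0\}$, then
$$
u_\sigma^{-1}f=\sum_{j\ge0}(-X_\sigma)^jx_\sigma^{-j-1}f
$$
again lies in $\cC_0[[X]]$. Put $u_S=\prod_{\sigma\in S}u_\sigma$. The following class generalizes the system of $p$-adic elliptic polylogarithm functions of \cite[\S3]{BKT}.

\begin{proposition}\label{prop:D}
Let $\varepsilon$ be regular. There is a unique class $D(\varepsilon)\in H^{g-1}(\fU,\Log)$ such that $\prod_\sigma(\partial_\sigma+X_\sigma)D(\varepsilon)=\varepsilon$. It is $\Gamma$-invariant, and its value at a torsion point $z\notin B$ is
$$
D(\varepsilon)(z)=\sum_{m,k}(-1)^{|m|}I_{-m-\one,k+\one}(z,\varepsilon)X^mY^k ,
$$
where the sum runs over the $\Gamma$-invariant monomials.
\end{proposition}

\begin{proof}
Each $u_\sigma$ is injective on $\cC_0[[X]]$, so the unique solution is
$$
D(\varepsilon)=u_\Sigma^{-1}\varepsilon=\sum_m(-1)^{|m|}x^{-m-\one}\varepsilon\,X^m .
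$$
The operator $\omega_\Sigma\prod(\partial_\sigma+X_\sigma)$ commutes with $\Gamma$, so uniqueness gives the invariance. Units have norm one, so $(-m-\one,k+\one)$ is admissible exactly when $X^mY^k$ is invariant. Now apply Proposition \ref{prop:moments}(1) to each coefficient.
\end{proof}

\section{$p$-adic realization of the polylogarithm}

\subsection{Plectic syntomic cohomology}

Fix a torsion point $z_0\notin B$ and write $z_0=z+t$ as before. Choose a family $(\pi_\fp)$ adapted to $(z,\kappa_t)$, and put $\Phi_\sigma=\Phi_{\fp_\sigma}$. The reduction of $[\pi_\fp]$ is purely inseparable with $\fp$-primary kernel. These maps are our partial Frobenius lifts.

To specialize at $z_0$, we need Frobenius lifts which fix $z_0$. The conjugates $\tau_t\circ[\pi_\fp]\circ\tau_{-t}$ do so, and they have the same reductions as the $[\pi_\fp]$. It is more convenient to translate everything by $t$. We then work with $U_t=A\setminus\{-t\}$, the maps $[\pi_\fp]$, and the point $z$. Note that $\fU\subset U_t^{\mathrm{an}}$ and $H^{g-1}(U_t,\cP\otimes\Omega^g)=\kappa_t\cA_0\subset\cC_0$.

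\begin{definition}
Put $K_\emptyset=\RG(U_t,\Gamma;F_\emptyset)$, and $K_S=\RG(\fU,\Gamma;F_S)$ for $S\ne\emptyset$. Let $\theta_\sigma$ be exterior variables of degree one, which anticommute with the forms $\omega_\sigma$ and with the differentials $d$ of the $K_S$. We define $H^i_\plec(U_t,\Gamma;M)$ to be the cohomology of
$$
\bigoplus_{S\subset\Sigma}\theta_SK_S,\qquad\text{with differential}\quad d+\sum_\sigma\theta_\sigma(1-\Phi_\sigma).
$$
Here $\theta_S=\bigwedge_{\sigma\in S}\theta_\sigma$, and on $K_\emptyset$ we restrict to $\fU$ before applying $1-\Phi_\sigma$. Replacing both $U_t$ and $\fU$ by the point $z$ defines $H^i_\plec(z,\Gamma;M)$.
\end{definition}

For $g=1$, this complex is the mapping fiber of $1-\Phi$ from $F^0$ of the de Rham complex to the rigid complex. If several $\sigma$ give the same prime $\fp$, then $\Phi_\fp$ is used several times. As in Besser's finite polynomial cohomology \cite{Be}, we shall divide by these operators after specializing, and the result will not depend on their choice.

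\subsection{The polylogarithm class}

The projection to $K_\emptyset$, followed by the de Rham residue at $-t$, gives a map
$$
\mathrm{res}\colon H^{2g-1}_\plec(U_t,\Gamma;M)\longrightarrow H^\vee\otimes R.
$$
Let $\ol M=M/\sum_\sigma F^0_\sigma M$. Note that $F^0_\sigma M$ consists of the sections $\uo_\sigma\otimes s$ with $s$ independent of $X_\sigma$. Take the coefficient of $\theta_\Sigma$, discard the forms of positive degree, and project to $\ol M$. This is a map of complexes, and it induces
$$
q\colon H^{2g-1}_\plec(U_t,\Gamma;M)\longrightarrow H^{g-1}(\fU,\Gamma;\ol M)=H^{g-1}(\fU,\ol M)^\Gamma .
$$

\begin{theorem}\label{thm:pol}
The map $\mathrm{res}$ is injective, and there is a class $\pol$ with $\mathrm{res}(\pol)=\id$. It satisfies
$$
q(\pol)=\id\cdot D(\varepsilon_\Sigma),\qquad\text{where}\quad\varepsilon_S=\prod_{\sigma\in S}(1-\Phi_\sigma)\kappa_t .
$$
\end{theorem}

\begin{proof}
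By Lemma \ref{lem:N} we may replace each $F_S$ by $\cN_S$. By Lemma \ref{lem:alg} and Proposition \ref{prop:van}, no $K_S$ has cohomology below degree $2g-1$. Filtering by the size of $S$, we see that $H^{2g-1}_\plec$ injects into
$$
H^{2g-1}(K_\emptyset)=(H^\vee\otimes\kappa_t\cA_0)^\Gamma .
$$
On this space the residue is $\kappa_tf(x,Y)\mapsto f(-X,Y)$, which is injective.

To construct the class, we apply \eqref{eq:trunc} and its analogue for $U_t$, which are compatible with restriction. Let $\eta_S$ be the ordered product over $\sigma\in\Sigma$ whose $\sigma$-th factor is $\theta_\sigma$ if $\sigma\in S$, and $\omega_\sigma$ otherwise. With $\bp$ as in \eqref{eq:p}, put
\begin{equation}\label{eq:cocycle}
\boldsymbol c=\sum_{S\subset\Sigma}\eta_S\,u_S^{-1}\varepsilon_S\,\bp .
\end{equation}
This is defined, because $\varepsilon_S$ is locally constant and vanishes on $\{x_\sigma=0\}$ for $\sigma\in S$. The term of index $S$ has values in $\cN_S$. The term of index $\emptyset$ is the algebraic class $\kappa_t\bp$, which has residue $\id$.

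Let $\alpha$ be an element of $\Gamma$ or one of the $\pi_\fp$. The operator $\Phi_\alpha$ multiplies $\omega_\sigma$ and $\uo_\sigma$ by $\sigma(\alpha)$, and divides $x_\sigma$ and $X_\sigma$ by $\sigma(\alpha)$. It acts in the same way on $\uo_\sigma^*$ and $Y_\sigma$, through $\ol\sigma(\alpha)$. So the substitution fixes $\bp$, and $u_\sigma^{-1}$ transforms in the same way as $\omega_\sigma$. By Proposition \ref{prop:pp},
$$
\Phi_\alpha(\eta_Su_S^{-1}\varepsilon_S\,\bp)=\eta_Su_S^{-1}(\Phi_\alpha\varepsilon_S)\,\bp .
$$
In particular $\boldsymbol c$ is $\Gamma$-invariant. Its differential is
$$
\sum_\sigma\bigl(\omega_\sigma u_\sigma+\theta_\sigma(1-\Phi_\sigma)\bigr)\boldsymbol c
=\sum_S\sum_{\sigma\notin S}\bigl(\omega_\sigma\eta_{S\cup\{\sigma\}}+\theta_\sigma\eta_S\bigr)u_S^{-1}\varepsilon_{S\cup\{\sigma\}}\,\bp .
$$
Each bracket on the right is zero, since $\omega_\sigma\theta_\sigma+\theta_\sigma\omega_\sigma=0$. Hence $\boldsymbol c$ is a cocycle, and we let $\pol$ be its class.

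The coefficient of $\theta_\Sigma$ in \eqref{eq:cocycle} is $u_\Sigma^{-1}\varepsilon_\Sigma\bp$. We have $\id-\bp=\sum_\sigma\uo_\sigma\otimes u_\sigma$. The element $\uo_\sigma\otimes u_\sigma u_\Sigma^{-1}\varepsilon_\Sigma$ is independent of $X_\sigma$, so it has values in $F^0_\sigma M$. We may therefore replace $\bp$ by $\id$ in $\ol M$, which gives the formula for $q(\pol)$.
\end{proof}

\subsection{Specialization to torsion points}

By the splitting principle, the fiber of $M$ at $z$ is $M_z=H^\vee\otimes R(g)$. It does not depend on $z$, and neither does its quotient $\ol M_z$.

\begin{lemma}
The operators $1-\Phi_\sigma$ are invertible on $M_z^\Gamma$, and
$$
H^{2g-1}_\plec(z,\Gamma;M)=\ol M_z^{\,\Gamma}.
$$
\end{lemma}

\begin{proof}
The operator $\Phi_\alpha$ acts on a monomial of $M_z$ by a scalar $\alpha^a\ol\alpha^{\,-b}$ with $|a|-|b|\le1-2g<0$. If the monomial is $\Gamma$-invariant, then $(a,b)$ is admissible. By \eqref{eq:weight}, the scalar is then different from $1$ for $\alpha=\pi_\fp$.

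The degree $2g-1$ is the top degree of the complex for $z$. The cohomology in this degree is the quotient of $(M_z)_\Gamma=M_z^\Gamma$ by the sum of the spaces $(1-\Phi_\sigma)(F^0_\sigma M_z)^\Gamma$. By the first part, these spaces equal $(F^0_\sigma M_z)^\Gamma$.
\end{proof}

We define the isomorphism
$$
\log=\prod_{\sigma\in\Sigma}(1-\Phi_\sigma)^{-1}\colon H^{2g-1}_\plec(z,\Gamma;M)\longrightarrow\ol M_z^{\,\Gamma}.
$$
For $g=1$ this is the syntomic form of the Bloch--Kato logarithm. In accordance with the translation made in \S4.1, we write $i_{z_0}^*\pol$ for the restriction of the class of Theorem \ref{thm:pol} to $z\in U_t$.

\begin{theorem}\label{thm:main}
Let $p$ be any prime, and $z_0$ any torsion point of $A$ with non-zero reduction. Then
$$
\log(i_{z_0}^*\pol)=\id\cdot\sum_{m,k}\ell_{m,k}(z_0)X^mY^k,
$$
where the sum runs over the $\Gamma$-invariant monomials and
$$
\ell_{m,k}(z_0)=(-1)^{|m|}e^\reg_{-m-\one,k+\one}(z_0),\qquad
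\Delta_p\ell_{m,k}(z_0)=(-1)^{|m|}e^{(p)}_{-m-\one,k+\one}(z_0).
$$
In particular, $\log(i_{z_0}^*\pol)$ does not depend on the family $(\pi_\fp)$.
\end{theorem}

\begin{proof}
The restriction to $z$ factors through $q$. By Theorem \ref{thm:pol} and Proposition \ref{prop:D},
$$
i_{z_0}^*\pol=\id\cdot\sum_{m,k}(-1)^{|m|}I_{a,b}(z,\varepsilon_\Sigma)X^mY^k,\qquad (a,b)=(-m-\one,k+\one).
$$
Since the extended functional \eqref{eq:reg} satisfies \eqref{eq:isog}, we have
$$
I_{a,b}(z,\varepsilon_\Sigma)=\prod_\sigma\bigl(1-\pi_{\fp_\sigma}^a\ol\pi_{\fp_\sigma}^{\,-b}\bigr)\,e^\reg_{a,b}(z_0).
$$
On the other hand, $\Phi_\alpha$ acts on $\id\cdot X^mY^k\in M_z$ by $N(\alpha)^{-1}\alpha^{-m}\ol\alpha^{\,-k}=\alpha^a\ol\alpha^{\,-b}$. So $\log$ removes exactly the product above. This proves the first formula, and the second follows from Lemma \ref{lem:reg}.
\end{proof}

Multiplication by $\id$ is injective from $R$ to $\ol M_z$, as one sees from the $\uo^*_\sigma$-components. The numbers $\ell_{m,k}(z_0)$ are thus determined by the class.

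\subsection{Relation to ordinary syntomic cohomology}

The Frobenius endomorphism of the special fiber, over a large finite field, commutes with $L$ and hence lies in $\cO_L$. Its prime factors are exactly the primes in $W$. Some power of it is therefore the product of an adapted family $(\pi_\fp)$. For such a family, $\Phi=\prod_\fp\Phi_\fp$ is the Frobenius of $M$. Let $H^i_\syn(U_t,\Gamma;M)$ be the cohomology of the mapping fiber of
$$
1-\Phi\colon\RG(U_t,\Gamma;F^0(M\otimes\Omega^\bullet))\longrightarrow\RG(\fU,\Gamma;M\otimes\Omega^\bullet).
$$
This is rigid syntomic cohomology with a linear Frobenius and with no condition on the order of the poles.

\begin{proposition}
There is an injection $H^{2g-1}_\plec(U_t,\Gamma;M)\to H^{2g-1}_\syn(U_t,\Gamma;M)$. It sends $\pol$ to the syntomic polylogarithm, that is, to the unique class with residue $\id$. For $g\ge2$, the restriction of the latter class to $z$ is zero.
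\end{proposition}

\begin{proof}
Write $1-\Phi=\sum_\sigma Q_\sigma(1-\Phi_\sigma)$, where the $Q_\sigma$ are polynomials in the $\Phi_\fp$. Then $\sum\theta_Sy_S\mapsto(y_\emptyset,\sum Q_\sigma y_{\{\sigma\}})$ is a map of complexes. It preserves residues, so it is injective in degree $2g-1$ by Theorem \ref{thm:pol}.

Each $\uo_\sigma$-component of $F^0/\cN_\emptyset$ is the isomorphism $\cP\otimes\Omega^{g-1}\to\bigoplus_\tau X_\tau\cP\otimes\Omega^g$, and the other components vanish. Together with Proposition \ref{prop:van} for $S=\Sigma$, this shows that the residue is injective on $H^{2g-1}_\syn$ as well. Finally, the syntomic complex of $z$ lies in degrees at most $g$, and $g<2g-1$ for $g\ge2$.
\end{proof}

We now explain how Theorem \ref{thm:main} contains \cite[Theorem 0.3]{BKT}. In that setting $g=1$, $\Gamma=1$ and $t=0$. The cohomology used there is that of \cite{Ba}, with a semilinear Frobenius $\phi$ lying over $[\pi]$ for a generator $\pi$ of $\fp$. Choose $r$ such that $\phi^r$ is linear, and take $\pi_\fp=\pi^r$. The pair of maps $(1,\,1+\phi+\dots+\phi^{r-1})$ sends that complex to ours. It preserves the residue, and hence the polylogarithm.

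The class calculated in \cite{BKT} is therefore $(1-\phi)\log(i_{z_0}^*\pol)$. The arithmetic Frobenius sends $z_0$ to $\pi z_0$, so by the distribution relation this class is $\Delta_p\log(i^*_{z_0}\pol)$. By Theorem \ref{thm:main} it equals
$$
-\sum_{m\ge1,\,k\ge0}(-1)^me^{(p)}_{-m,k+1}(z_0)\,\uo\otimes X^mY^k
-\sum_{m\ge0,\,k\ge1}(-1)^{m+1}e^{(p)}_{-m-1,k}(z_0)\,\uo^*\otimes X^mY^k .
$$
Our class $1_{T^\times}$ is given by the function $\Theta^{(p)}$ of \cite{BKT}, since the two have the same principal part. Hence $(-1)^me^{(p)}_{-m,b}(z_0)$ is the number $\widehat E^{(p)}_{z_0,m,b}(0)$ of \cite[\S3.2]{BKT}, and we recover the formula of \cite[\S\S4.4--4.5]{BKT}. The numbers $e^{(p)}_{a,b}$ of that paper differ from ours by a power of the $p$-adic period. The sign $(-1)^m$, which is part of the definition of $\widehat E^{(p)}$, is not displayed in the final statement of the arXiv version.

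\subsection{$p$-adic Hecke $L$-values}

Let $\chi$ be an algebraic Hecke character of $L$. Choose a multiple $\ff$ of its conductor which has a prime factor outside $W$, and which agrees with the conductor at the primes in $W$. Suppose that
$$
\chi((\alpha))=\chi_\infty(\alpha):=\alpha^{-a-\one}\ol\alpha^{\,b-\one}\qquad(\alpha\equiv1\bmod\ff),
$$
with $b\ge\one$. We take $\Gamma$ congruent to $1$ modulo $\ff\fP$, so that $(a,b)$ is admissible.

After an isogeny, we may assume that $\Lambda=\ff\Omega$ with $\Omega\in(\C^\times)^\Sigma$. For an integral ideal $\fc$, let $z_\fc$ be the image of $\Omega$ in $A/A[\fc]$. On this quotient we use the basis of $H^1_\dR$ which pulls back to that of $A$. For $F=e_{a,b}$, $e^{(p)}_{a,b}$ or $e^\reg_{a,b}$, put
$$
S_\chi(F)=\frac1{[\cO_\ff^\times:\Gamma]}\sum_\fb\chi(\fb)F(z_\fb).
$$
Here $\cO_\ff^\times$ is the group of units congruent to $1$ modulo $\ff$, and $\fb$ runs over integral representatives of the ray classes modulo $\ff$. Relation \eqref{eq:dist} for isomorphisms gives
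\begin{equation}\label{eq:hom}
F(z_{\alpha\fc})=\chi_\infty(\alpha)^{-1}F(z_\fc)\qquad\text{if }\alpha-1\in\ff\fc^{-1}.
\end{equation}
So the sum does not depend on the representatives. We define
$$
L_p(\chi)=S_\chi(e^{(p)}_{a,b}),\qquad
\cE(\chi)=\prod_{\fp\in W,\ \fp\nmid\ff}\Bigl(1-\frac1{\chi(\fp)N\fp}\Bigr).
$$
Since $|\chi(\fp)N\fp|=(N\fp)^{-d/2}$, we have $\cE(\chi)\ne0$ when $a\ne b$.

\begin{lemma}\label{lem:euler}
For $F=e_{a,b}$ or $e^\reg_{a,b}$, we have $S_\chi(\Delta_pF)=\cE(\chi)S_\chi(F)$.
\end{lemma}

\begin{proof}
For $\fd\mid\fP$, relation \eqref{eq:dist} gives $\sum_tF(z_\fb+t)=F(z_{\fb\fd})$, where $t$ runs over the $\fd$-torsion points. If $\fd$ is prime to $\ff$, then
$$
\sum_\fb\chi(\fb)F(z_{\fb\fd})=\chi(\fd)^{-1}\sum_\fb\chi(\fb)F(z_\fb).
$$
If $\fp$ divides both $\fd$ and $\ff$, then $\chi$ is not defined modulo $\ff\fp^{-1}$. Choose $\alpha\in\cO_L$ prime to $\ff$, with $\alpha\equiv1\bmod\ff\fp^{-1}$ and $\chi((\alpha))\ne\chi_\infty(\alpha)$. Replacing $\fb$ by $\alpha\fb$ and using \eqref{eq:hom} shows that the sum on the left is zero. Expanding $\Delta_p$ now proves the lemma.
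\end{proof}

For $a\ge0$ with $|a|$ large in terms of $b$, Proposition \ref{prop:moments}(3) and Lemma \ref{lem:euler} give
\begin{equation}\label{eq:interp}
L_p(\chi)=\frac{(-1)^{|a|+|b|-g}\,a!\;\ol\Omega^{\,b-\one}}{(b-\one)!\,v^{b-\one}\,\Omega^{a+\one}}\;\cE(\chi)\,L_\ff(\chi,0).
\end{equation}
Up to the normalization of periods and local factors, this is the interpolation property of the $p$-adic $L$-functions of \cite{Ka,KS1} in the ordinary case, and of \cite{KS2} when $b=\one$.

By \S2.1, for some $n_0>0$ there is an unramified Hecke character $\xi$ with $\xi((\alpha))=\alpha^{-n_0\one}$. Twisting by $\xi$ replaces $a$ by $a+n_0\one$.

\begin{lemma}\label{lem:analytic}
After replacing $\xi$ by a positive power, the function $n\mapsto\Omega_p^{-n_0n}L_p(\chi\xi^n)$ on $\Z$ is given by a non-zero power series which converges on $\Z_p$.
\end{lemma}

\begin{proof}
Choose the representatives $\fb$ prime to $p$, so that the modules $T$ of all the $A/A[\fb]$ are identified. We may assume that $\xi(\fb)\equiv1$ and $\nu^{n_0}\equiv1$ modulo $p^2$, with $\nu$ as in the proof of Proposition \ref{prop:moments}. Then $\xi(\fb)^n\nu^{n_0n}$ is a convergent power series in $n$ with values in the Banach algebra used there, and we may integrate it term by term. For large $n$ the value is non-zero, by \eqref{eq:interp} and the Euler product.
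\end{proof}

Thus \eqref{eq:interp} determines all the values $L_p(\chi)$. Now suppose that $\chi_\infty(\alpha)=\alpha^m\ol\alpha^{\,k}$ with $m,k\ge0$. This means that every gamma factor of $L(\chi,s)$ has a pole at $s=0$. We define the regulator of the polylogarithm by $R_p(\chi)=S_\chi(\ell_{m,k})$.

\begin{corollary}\label{cor:L}
For every prime $p$ and every such $\chi$, we have
$$
L_p(\chi)=(-1)^{|m|}\,\cE(\chi)\,R_p(\chi),\qquad\cE(\chi)\ne0 .
$$
Moreover, $R_p(\chi\xi^{-n})\ne0$ for all but finitely many $n\ge0$.
\end{corollary}

\begin{proof}
The formula follows from Theorem \ref{thm:main} and Lemma \ref{lem:euler}. A non-zero convergent power series has finitely many zeros in $\Z_p$. The last assertion follows by applying Lemma \ref{lem:analytic} to each of finitely many residue classes of $n$.
\end{proof}

\end{document}
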